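# A short proof of sharp bounds for trace reconstruction from local statistical queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, De, Lee and Servedio proved that worst-case trace reconstruction from local statistical queries has complexity $\exp(\tilde\Theta(n^{1/5}))$. Both directions of their proof import substantial theorems about polynomials with restricted coefficients. We give a short proof that uses none of these theorems. The lower bound is a pigeonhole argument on Taylor coefficients, and the upper bound needs only the Poisson–Jensen inequality. The proof also removes the logarithmic gap: the complexity is $\exp(\Theta(n^{1/5}\log^{2/5}n))$. Their average-case bounds follow in a few more lines.

## 1. Introduction

Fix a deletion probability $\delta\in(0,1)$ and put $\rho=1-\delta$. A *trace* $y$ of $x\in\{0,1\}^n$ is obtained by deleting each bit independently with probability $\delta$. Positions are numbered from $0$. As in [CDLS], strings and traces are padded on the right with infinitely many zeros. Constants may depend on $\delta$, and $n$ is sufficiently large.

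An *$\ell$-local query* is a function $q$ of $\ell$ specified consecutive bits of the trace, with values in $[-1,1]$. An *$\ell$-local algorithm with tolerance $\tau$* asks such queries, possibly adaptively. For each query it receives an arbitrary number within $\tau$ of $\mathbb E\,q(y)$. A worst-case algorithm must recover every $x$. An average-case algorithm must recover a $1-o(1)$ fraction of all $x$. As in the theorems of [CDLS], running time is not restricted.

### Previous results

For $\ell=1$ the optimal worst-case tolerance is $\exp(-\Theta(n^{1/3}))$ [DOS, NP]. Chase [Ch] showed that $\exp(O(n^{1/5}\log^5n))$ traces suffice for reconstruction. Cheng et al. [CGLSZ] showed that the restricted class of $k$-mer-based algorithms with $k\le n^{1/5}$ needs accuracy $\exp(-\Omega(n^{1/5}\sqrt{\log n}))$.

The best bounds I know for general local algorithms are those of Chen, De, Lee and Servedio [CDLS].

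* **Lower bound.** For a suitable $c_0>0$, locality $c_0n^{1/5}/\log^{2/5}n$ forces tolerance $\exp(-\Omega(n^{1/5}/\log^{2/5}n))$. The proof imports a theorem of Borwein and Erdélyi [BE] giving $\{0,\pm1\}$-polynomials that are tiny on a disc around $1$. That theorem rests in turn on [BEK] and the three-circles theorem.
* **Upper bound.** Locality $O(n^{1/5}\log^5n)$ and tolerance $\exp(-O(n^{1/5}\log^5n))$ suffice. The proof imports Theorem 5.1 of [BEK] and Chase's estimate for sparse polynomials on short arcs. The latter takes up most of [Ch] and uses a delicately constructed self-map of the disc.

Rubinstein [Ru] later simplified the estimation of subword statistics, while keeping Chase's estimate. For the related separating words problem, Xu [Xu] gave an elementary bound on the order of vanishing of sparse polynomials at $1$; here a quantitative estimate is needed. Burudgunte, Valiant and Wang [BVW] showed that quasipolynomially many traces suffice, using statistics that are not local.

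### Results

Put
$$\Lambda=n^{1/5}(\ln n)^{2/5}.$$

**Theorem 1 (worst case).** There are constants $c,C>0$ such that the following hold.

**(a)** If $\Lambda\le\ell\le n^{0.49}$, then every $\ell$-local algorithm has tolerance
$$\tau<\exp\!\big(-c\,(n\ln^2n/\ell^2)^{1/3}\big).$$

**(b)** There is an algorithm with locality at most $C\Lambda$ and tolerance at least $e^{-C\Lambda}$.

An $\ell$-local query is also $\ell'$-local for $\ell'\ge\ell$. So (a) gives $\tau\le e^{-\Omega(\Lambda)}$ for every $\ell=O(\Lambda)$, and $\tau\le\exp(-\tilde\Omega(n^{1/5}))$ for every $\ell=\tilde O(n^{1/5})$. Theorem 1 therefore implies both worst-case theorems of [CDLS]. It also shows that the least possible value of $2^\ell/\tau$ is $e^{\Theta(\Lambda)}$.

We also reprove the remaining two results of [CDLS].

**Theorem 2 (average case).** Every $\ell$-local algorithm has tolerance $O(\ell/\sqrt n)$. There is an $O(\log n)$-local algorithm with tolerance $n^{-O(1)}$.

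### What is new and what is borrowed

The sharp exponent $\Lambda$ and the tradeoff in (a) are, to my knowledge, new. The main contribution is the simpler proof:

* A direct pigeonhole argument (Lemma 3) replaces the theorem of [BE] and the case analysis over arcs.
* The Poisson–Jensen inequality replaces Theorem 5.1 of [BEK]. Together with one evaluation at a real point, it also replaces Chase's estimate. At the strength of [CDLS], that evaluation takes one line.
* The average-case upper bound follows from Lemma 5 at $z=1$. It needs neither the smoothed-analysis algorithm of [CDLSS] nor a simulation of other deletion rates.

Several ideas are borrowed. Widely separated ones appear in [CGLSZ, CDLS], the reduction to one-bit means in [CDLS], and the long zero prefix in [DOS, NP]. Pigeonhole constructions of small polynomials appear in [BEK] and, with Chebyshev coefficients, in [CGLSZ].

The upper bound follows Chase's plan of counting a rare word supplied by Robson's argument [Ro]. The generating identity and the use of its second variable come from [CDLSS] and from Narayanan's argument in [Ch]. Passing from an arc to an interior point is in the spirit of [BE, NP]. Lemma 6 uses the annihilating polynomial of Turán's power sum method [Tu]. Everything we need from these sources is proved below.

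## 2. Reduction to pairs of strings

For strings $x,x'$ with traces $y,y'$, define
$$\Delta_\ell(x,x')=\sup_{q\ \ell\text{-local}}|\mathbb E\,q(y)-\mathbb E\,q(y')|.$$

If $\Delta_\ell(x,x')\le\tau$, the oracle can answer $\mathbb E\,q(y)$ for either source. When $x\ne x'$, no algorithm then recovers both strings with probability above $1/2$.

In the other direction, call $x,x'$ *$\ell$-close* if $\Delta_\ell(x,x')\le2^{-\ell}$. Both upper bounds use the following algorithm.

> Query the probability of each $\ell$-bit word at each position $i<n$, with tolerance $\tau=4^{-\ell}/2$. Output any $x'\in\{0,1\}^n$ consistent with the answers.

The output satisfies $\Delta_\ell(x,x')\le2^\ell\cdot2\tau=2^{-\ell}$. So the algorithm recovers $x$ whenever no other string is $\ell$-close to $x$.

We will also use the following identity. For $z=\delta+\rho e^{i\theta}$,
$$|z|^2=1-\delta\rho\,|1-e^{i\theta}|^2=1-\frac\delta\rho\,|z-1|^2. \tag{1}$$

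## 3. The lower bound

**Lemma 3.** Let $N,M,d$ be positive integers with $N+M\le n$ and $4M^2\le\delta Nd$. Take any set of more than $2^{4d^2}$ strings whose ones all lie in positions $[N,N+M)$. It contains distinct $x,x'$ such that
$$|\mathbb E\,y_i-\mathbb E\,y'_i|\le4n2^{-d}\qquad\text{for all }i.$$

*Proof.* Let $P_x(z)=\sum_jx_jz^j$. Bit $j$ survives with probability $\rho$, and then lands at position $\mathrm{Bin}(j,\rho)$. Hence
$$\sum_i(\mathbb E\,y_i)\,\zeta^i=\rho\,P_x(\delta+\rho\zeta).$$
The coefficients of a polynomial are bounded by its maximum modulus on the unit circle. So it suffices to find $x\neq x'$ with $|P_x-P_{x'}|\le4n2^{-d}$ on the circle $\Gamma=\{|z-\delta|=\rho\}$.

Expand $P_x(z)/z^N$ in powers of $z-1$. Since $\binom jr\le M^r/r!$ for $j<M$, we get
$$P_x(z)=n\sum_{r\ge0}b_r(x)\,\phi_r(z),\qquad \phi_r(z)=z^N\frac{(M(z-1))^r}{r!},\qquad b_r(x)\in[0,1].$$
Let $z\in\Gamma$ and $v=|z-1|$. By (1), $|z|^N\le e^{-\delta Nv^2/2}$. Also $(Mv)^r/r!\le2^{-r}e^{2Mv}$. Therefore
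$$|\phi_r(z)|\le2^{-r}e^{2Mv-\delta Nv^2/2}\le2^{-r}e^{2M^2/(\delta N)}\le2^{d-r}.$$

Cut $[0,1]^{2d}$ into $2^{4d^2}$ cubes of side $2^{-2d}$. Two distinct strings $x,x'$ have their vectors $(b_0,\dots,b_{2d-1})$ in the same cube. On $\Gamma$ they satisfy
$$|P_x-P_{x'}|\le n\Big(2^{-2d}\sum_{r<2d}2^{d-r}+\sum_{r\ge2d}2^{d-r}\Big)\le4n2^{-d}.\qquad\blacksquare$$

**Proof of Theorem 1(a).** Let $D=(n\ln^2n/\ell^2)^{1/3}$. The range of $\ell$ gives $n^{1/150}\le D\le\ell$. For a small constant $\gamma>0$, put
$$d=\lfloor\gamma D\rfloor,\quad t=\lceil2\ell/\rho\rceil,\quad m=\lceil5d^2/\log_2t\rceil,\quad M=2tm,\quad N=\lceil n/2\rceil.$$
Since $t\ge n^{1/5}$, we have $M=O(\ell d^2/\ln n)$ and hence $M^2=O(\gamma^3nd)$. The implied constants do not depend on $\gamma$. Fix $\gamma$ so that $4M^2\le\delta Nd$. Then $M=o(n)$, so $N+M\le n$.

Consider the strings consisting of $N$ zeros, then $m$ blocks of length $2t$, then zeros. Each block contains a single one, placed anywhere in its first half. There are $t^m>2^{4d^2}$ such strings. Let $x,x'$ be the pair given by Lemma 3.

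By the Chernoff bound, except with probability $me^{-\rho t/8}\le ne^{-\ell/4}$, at least $\ell$ zeros survive from the second half of every block. In that case every window of $\ell$ trace bits contains at most one $1$.

On such windows $u\in\{0,1\}^\ell$, a query $q$ agrees with the affine function
$$\tilde q(u)=q(0)+\sum_j\big(q(e_j)-q(0)\big)u_j,$$
where the $e_j$ are the unit vectors. On all windows, $|q-\tilde q|\le4\ell$. By Lemma 3, the expectations of $\tilde q$ under the two sources differ by at most $2\ell\cdot4n2^{-d}$. Hence
$$\Delta_\ell(x,x')\le8\ell n\,\big(2^{-d}+e^{-\ell/4}\big)\le e^{-cD}$$
for a constant $c>0$. By Section 2, this proves (a). $\blacksquare$

## 4. The upper bound

We use the Poisson–Jensen inequality [Ah]. If $H$ is analytic in a neighbourhood of the closed unit disc and $0\le r<1$, then
$$\ln|H(r)|\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-r^2}{|e^{i\theta}-r|^2}\,\ln|H(e^{i\theta})|\,d\theta .$$

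**Lemma 4.** Let $H$ be as above, and let $0<a\le\varepsilon\le1$ and $0<\eta\le1$. Suppose $|H(e^{i\theta})|$ is at most $1$ for all $\theta$, and at most $\eta$ for $|\theta|\le a$. Then
$$|H(1-\varepsilon)|\le\eta^{a/(7\varepsilon)}.$$

*Proof.* Take $r=1-\varepsilon$. For $|\theta|\le a$ the kernel is at least $\varepsilon/(\varepsilon^2+\theta^2)\ge1/(2\varepsilon)$. Elsewhere the integrand is nonpositive. So $\ln|H(r)|\le\frac a{2\pi\varepsilon}\ln\eta$, and $2\pi<7$. $\blacksquare$

### Close strings have close subword polynomials

For $x,x'\in\{0,1\}^n$ and a word $w$ of length $h$, define
$$f_w(z)=\sum_{i<n}\Big(\mathbf 1[x_i\cdots x_{i+h-1}=w]-\mathbf 1[x'_i\cdots x'_{i+h-1}=w]\Big)z^i.$$

**Lemma 5.** If $x,x'$ are $\ell$-close and $|z-\delta|\le\rho$, then
$$|f_w(z)|\le n(4/\rho)^h\,2^{-\rho\ell/28}.$$

*Proof.* For a tuple of positions $I=(i_1<\dots<i_h)$, let $\operatorname{gap}I=i_h-i_1-h+1$ be the number of skipped positions. For fixed $i_1$ and $|s|<1$, summing over the $h-1$ individual gaps gives
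$$\sum_Is^{\operatorname{gap}I}=(1-s)^{1-h}. \tag{2}$$
For $|z|,|s|<1$ define
$$G_x(z,s)=\sum_I\mathbf 1[x_I=w]\,z^{i_1}s^{\operatorname{gap}I}.$$
Then, for $|\zeta|,|\sigma|<1$,
$$\mathbb E\,G_y(\zeta,\sigma)=\rho^h\,G_x(\delta+\rho\zeta,\delta+\rho\sigma).$$
Indeed, a source tuple survives with probability $\rho^h$. Independently, each position before it contributes a factor $\zeta$ if retained and $1$ if deleted. Each skipped position likewise contributes $\sigma$ or $1$.

Put $F=G_x-G_{x'}$. The terms with $i_1\ge n$ cancel, so $F$ is a polynomial in $z$ and $F(z,0)=f_w(z)$. For $|\zeta|\le1$ and $|\sigma|<1$ we thus have
$$\rho^hF(\delta+\rho\zeta,\delta+\rho\sigma)=\sum_{I:\ i_1<n}\big(\Pr[y_I=w]-\Pr[y'_I=w]\big)\,\zeta^{i_1}\sigma^{\operatorname{gap}I}.$$
Each difference of probabilities has absolute value at most $2^{h+\operatorname{gap}I-\ell}$. This follows from closeness when $h+\operatorname{gap}I\le\ell$, and is trivial otherwise. By (2), for $|\sigma|\le1/4$ the sum has absolute value at most $n4^h2^{-\ell}$.

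Fix $z$ with $|z-\delta|\le\rho$, and let $B=n(4/\rho)^h$. We have shown that
$$|F(z,s)|\le B\,2^{-\ell}\qquad\text{for }|s-\delta|\le\rho/4.$$
Directly from (2), we also have $|F(z,s)|\le n\rho^{1-h}\le B$ for $|s|\le\delta$. Now apply Lemma 4 to $H(u)=F(z,\delta u)/B$, with $a=\rho/4$, $\varepsilon=1$ and $\eta=2^{-\ell}$. $\blacksquare$

### A sparse polynomial is large at a real point near 1

The next lemma is needed only for the sharp power of $\ln n$; see the remark at the end of this section.

**Lemma 6.** Let $2\le k\le n$ and $g(z)=\sum_{j=0}^Jc_jz^{\lambda_j}$, where $c_j=\pm1$. Suppose the exponents are integers $0=\lambda_0<\dots<\lambda_J<n$ with $\lambda_{j+2}\ge\lambda_j+k$. Then $|g(e^{-s/k})|\ge(en)^{-6}$ for some $s\in[18,19]$.

*Proof.* Put $L=\lceil\ln n\rceil$, $u_j=e^{-\lambda_j/(kL)}$, and
$$Q(u)=\prod_{1\le j\le\min(L,J)}(u-u_j)=\sum_{\nu=0}^LQ_\nu u^\nu .$$
Then $\sum_\nu|Q_\nu|\le2^L$, and
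$$\sum_{\nu=0}^LQ_\nu\,g\big(e^{-(18+\nu/L)/k}\big)=\sum_{j=0}^Jc_j\,u_j^{18L}\,Q(u_j). \tag{3}$$
We have $\lambda_1\ge k/n$, and $\lambda_j\ge jk/3$ for $j\ge2$. Since $1-e^{-v}\ge v/2$ on $[0,1]$, the term $j=0$ on the right has absolute value
$$Q(1)\ge\frac1n\prod_{j=1}^L\frac j{6L}\ge e^{-L}(6e)^{-L}\ge e^{-4L}.$$
The terms $1\le j\le L$ vanish. For $j>L$ we have $|Q(u_j)|\le1$ and $u_j^{18L}\le e^{-6L}$, so these terms total at most $ne^{-6L}\le e^{-5L}$.

Thus (3) has absolute value at least $e^{-4L}-e^{-5L}\ge e^{-5L}$. One of the values of $g$ on the left therefore has absolute value at least $e^{-6L}\ge(en)^{-6}$. $\blacksquare$

### Proof of Theorem 1(b)

Let $k=\lceil\Lambda\rceil$ and $\ell=Kk$, where $K$ is a large integer constant. Suppose that distinct $x,x'\in\{0,1\}^n$ are $\ell$-close. By Section 2, it suffices to reach a contradiction.

Prepend $2k$ zeros to both strings. They remain $\ell$-close: conditioned on how many new zeros survive, a local query on the new trace is a local query on the old one. We apply Lemmas 5 and 6 with $2n$ in place of $n$.

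*Step 1: choose a rare word.* Let $v=v_0\cdots v_{2k-1}$ be the common bits just before the first disagreement. If $v0$ had a period $p\le k$ and $v1$ had a period $p'\le k$, then
$$0=v_{2k-p}=v_{2k-p-p'}=v_{2k-p'}=1.$$
So some $w\in\{v0,v1\}$ has no period at most $k$. Its occurrences in any string are more than $k$ apart.

Exactly one of $x,x'$ has an occurrence of $w$ ending at the first disagreement, so $f_w\ne0$. Among any three exponents of $f_w$, two come from the same string. Hence
$$f_w(z)=z^bg(z),$$
where $b<2n$ and $g$ is as in Lemma 6.

*Step 2: $g$ is small on an arc.* Let $A=1064/\rho$. By Lemma 5 with $h=2k+1$, we can choose $K$ so that
$$|f_w(z)|\le e^{-(A+1)k}\qquad\text{for }|z-\delta|\le\rho.$$
Put $a=\sqrt{k/n}$, and let $z=\delta+\rho e^{i\theta}$ with $|\theta|\le a$. By (1), $|z|^2\ge1-\theta^2/4\ge e^{-\theta^2}$, so $|z|^b\ge e^{-k}$. Therefore
$$H(\zeta)=\frac{g(\delta+\rho\zeta)}{2n}$$
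has modulus at most $1$ on the unit circle, and at most $e^{-Ak}$ on the arc $|\theta|\le a$.

*Step 3: compare with a real point.* Write the point given by Lemma 6 as $e^{-s/k}=\delta+\rho(1-\varepsilon)$. For large $n$,
$$a\le\frac1k\le\varepsilon\le\frac{19}{\rho k}\le1.$$
Since $k^{5/2}\ge\sqrt n\,\ln n$, Lemmas 6 and 4 give
$$\frac{(2en)^{-6}}{2n}\le|H(1-\varepsilon)|\le\exp\Big(-\frac{Aka}{7\varepsilon}\Big)\le\exp\Big(-\frac{A\rho\,k^{5/2}}{133\sqrt n}\Big)\le n^{-8}.$$
This is false for large $n$. $\blacksquare$

**Remark.** To obtain the upper bound of [CDLS], Lemma 6 can be skipped. Take $k=\lceil n^{1/5}\ln^{4/5}n\rceil$ and the point $r=n^{-3/k}$. The triangle inequality gives
$$|g(r)|\ge1-r-2nr^k\ge1/n.$$
Step 3 then has $1/k\le\varepsilon\le3\ln n/(\rho k)$ and yields the contradiction $1/(2n^2)\le n^{-A\rho/21}$. This already improves $\log^5n$ to $\log^{4/5}n$.

## 5. The average case: proof of Theorem 2

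**Lower bound.** This is the argument of [CDLS]. Pair each $x$ with the string $x'$ obtained by flipping bit $\lfloor n/2\rfloor$, and use the same deletions for both. A query takes different values only if the flipped bit lands in its window. Hence
$$\Delta_\ell(x,x')\le2\ell\,\max_i\Pr\big[\mathrm{Bin}(\lfloor n/2\rfloor,\rho)=i\big]=O(\ell/\sqrt n).$$
With any larger tolerance, the success probability on a uniformly random string is at most $1/2$.

**Upper bound.** Let $h=\lceil3\log_2n\rceil$ and $\ell=Kh$, with $K$ a large integer constant. Suppose $x'$ is $\ell$-close to $x$. Lemma 5 gives $|f_w(1)|<1$ for every word $w$ of length $h+1$. As $f_w(1)$ is an integer, it is zero. So $x$ and $x'$ have the same multiset of length-$(h+1)$ windows starting at positions $0,\dots,n-1$.

Let $W_i=x_i\cdots x_{i+h-1}$. Those windows are the edges of the walk $W_0,W_1,\dots,W_n=0^h$ in the de Bruijn graph. For uniformly random $x$, consider a coincidence $W_i=W_j$ with $i<j\le n$.

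* If $i+h\le n$, it has probability $2^{-h}$, as one sees by revealing the bits from right to left. With probability at least $1-n^22^{-h}\ge1-1/n$, no such coincidence occurs.
* If $i+h>n$, it forces $x$ to be zero from position $i$ on. Otherwise both windows would contain the last one of $x$, and their last ones would lie at different offsets.

So with probability at least $1-1/n$, the walk is a simple path to $0^h$ followed by loops at $0^h$. These edges can be arranged into a walk in only one way, which gives $x'=x$.

The algorithm of Section 2 therefore recovers a $1-o(1)$ fraction of all strings, with locality $O(\log n)$ and tolerance $4^{-\ell}/2=n^{-O(1)}$. $\blacksquare$

## References

* **[Ah]** L. Ahlfors, *Complex Analysis*, 3rd ed., McGraw-Hill, 1979.
* **[BE]** P. Borwein and T. Erdélyi, Littlewood-type problems on subarcs of the unit circle, *Indiana Univ. Math. J.* 46 (1997), 1323–1346.
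* **[BEK]** P. Borwein, T. Erdélyi and G. Kós, Littlewood-type problems on $[0,1]$, *Proc. London Math. Soc.* 79 (1999), 22–46.
* **[BVW]** A. Burudgunte, P. Valiant and H. Wang, Quasipolynomial trace reconstruction, arXiv:2607.04073.
* **[Ch]** Z. Chase, New upper bounds for trace reconstruction, arXiv:2009.03296. See also Separating words and trace reconstruction, STOC 2021.
* **[CDLS]** X. Chen, A. De, C. H. Lee and R. A. Servedio, Trace reconstruction from local statistical queries, arXiv:2407.11177.
* **[CDLSS]** X. Chen, A. De, C. H. Lee, R. A. Servedio and S. Sinha, Polynomial-time trace reconstruction in the smoothed complexity model, SODA 2021.
* **[CGLSZ]** K. Cheng, E. Grigorescu, X. Li, M. Sudan and M. Zhu, On $k$-mer-based and maximum likelihood estimation algorithms for trace reconstruction, arXiv:2308.14993.
* **[DOS]** A. De, R. O'Donnell and R. A. Servedio, Optimal mean-based algorithms for trace reconstruction, STOC 2017; arXiv:1612.03148.
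* **[NP]** F. Nazarov and Y. Peres, Trace reconstruction with $\exp(O(n^{1/3}))$ samples, STOC 2017; arXiv:1612.03599.
* **[Ro]** J. M. Robson, Separating strings with small automata, *Inform. Process. Lett.* 30 (1989), 209–214.
* **[Ru]** I. Rubinstein, The quasi-probability method and applications for trace reconstruction, arXiv:2410.11980.
* **[Tu]** P. Turán, *On a New Method of Analysis and Its Applications*, Wiley, 1984.
* **[Xu]** C. Xu, An elementary proof of the $\tilde O(n^{1/3})$ bound for separating words, arXiv:2609.08191.
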